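\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}}
\def\SO{\mathrm{SO}} \def\Sp{\mathrm{Sp}} \def\U{\mathrm{U}}
\def\Hol{\mathrm{Hol}} \def\Sim{\mathrm{Sim}} \def\Isom{\mathrm{Isom}}
\def\vol{\mathrm{vol}} \def\Sol{\mathrm{Sol}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\title[Special holonomy and the topology of LCP manifolds]{Special holonomy and the topology of locally conformally product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belgun, Flamencourt and Moroianu showed that a metric with special holonomy in the conformal class of a locally conformally product (LCP) structure is reducible and not K\"ahler. We prove that this holds for topological reasons. Let $(X,g)$ be any compact Riemannian manifold which has the fundamental group of a compact LCP manifold, or maps to one with non-zero degree. We show that the Lee class and the flat factor of the LCP structure are carried by a single de Rham factor of $g$, and that this factor has holonomy $\SO(k)$ with $k\ge3$. In particular, LCP groups are not K\"ahler groups, and no manifold with irreducible special holonomy dominates an LCP manifold. We obtain the complete list of restricted holonomy groups of Riemannian metrics on compact LCP manifolds.
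\end{abstract}

\maketitle

\section{Introduction}

A closed non-exact Weyl connection $\nabla$ on a compact conformal manifold $M$ of dimension $n\ge3$ amounts to a metric $h$ on the universal cover $\tilde M$ for which $\pi_1(M)$ acts by homotheties, not all of ratio one. Kourganoff \cite{kou}, following Matveev and Nikolayevsky \cite{MN}, proved that $(\tilde M,h)$ is flat, irreducible, or the product of a Euclidean space $\R^q$, $q\geq 1$, with an incomplete irreducible manifold. In the last case $\nabla$ is called a locally conformally product (LCP) structure.

Belgun, Flamencourt and Moroianu \cite{BFM} classified, on the universal cover, the situations where $\nabla$ and a metric $g$ \emph{in its conformal class} both have special holonomy. The main part of their work concerns LCP structures. They prove that $g$ is neither K\"ahler nor Einstein, and that if $g$ is a local product, then the Lee form and the flat distribution are tangent to one and the same factor \cite[Theorems 4.3, 4.5 and 4.7]{BFM}. Moroianu and Pilca \cite{MP} later treated non-closed reducible Weyl connections in the conformal class of a K\"ahler metric. All these proofs start from the conformal relation between the two structures, and give no information about other metrics on $M$.

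The purpose of this paper is to remove that relation.

\begin{prob}\label{problem}
Let $M$ be a compact manifold carrying a closed non-exact Weyl connection with special holonomy. Which special holonomy groups occur for arbitrary Riemannian metrics on $M$, or on compact manifolds with the same fundamental group?
\end{prob}

As in \cite{BFM}, special means that the restricted holonomy group is a proper subgroup of the special orthogonal group.

Our main result, Theorem \ref{main}, deals with LCP manifolds. Let $(X,g)$ be a compact Riemannian manifold which has the fundamental group of an LCP manifold $M$, or maps to $M$ with non-zero degree. The Lee form and the projection $\tilde M\to\R^q$ then have harmonic counterparts on $X$. We prove that both depend on a single de Rham factor of $g$, and that this factor has holonomy $\SO(k)$ with $k\ge3$. If the map to $M$ exists, then $k\ge q+2$. Thus $g$ is not K\"ahler and does not have irreducible special holonomy. This is the only restriction: every Riemannian holonomy group with a factor $\SO(k)$, $k\geq3$, occurs on an LCP manifold (Theorem \ref{cl}). We also show that \emph{every} metric on an Oeljeklaus--Toma manifold with one complex place has generic holonomy (Proposition \ref{ot}).

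The proof has two independent parts. We first attach to an LCP structure a class in twisted cohomology, the product of the Lee class with the volume form of the flat factor, and show that it is never zero (Proposition \ref{nonzero}). We then show that on any compact Riemannian manifold, a non-zero class of this kind selects one de Rham factor, which cannot have special holonomy (Theorem \ref{factor}).

The second part relies on known methods, applied to one factor at a time. The K\"ahler step uses Simpson's K\"ahler identities for Higgs bundles \cite{Sim}. It is the mechanism behind the structure of cohomology jump loci of K\"ahler manifolds \cite{GL,Ara,Wang} (see \cite{LS} for recent twisted versions), and experts could deduce the K\"ahler case of our theorem from that theory once Proposition \ref{nonzero} is known. The quaternionic step is Corlette's Bochner argument \cite{Cor}, and the vanishing for parallel forms is from \cite{dL}. The splitting over de Rham factors is a non-unitary analogue of Shalom's theorem for lattices in products \cite{Sha}. For Inoue surfaces, the twisted cohomology was computed by Otiman \cite{Ot}.

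Three questions are not settled here. We obtain nothing about Einstein metrics with generic holonomy, so \cite[Theorem 4.5]{BFM} is not superseded. We do not treat Weyl connections with restricted holonomy exactly $\U(n/2)$, where Problem \ref{problem} contains Vaisman's question on the topology of locally conformally K\"ahler manifolds. Finally, we do not classify the fundamental groups of the solutions in \cite{BFM}. Example \ref{irr} shows that they can be irreducible lattices in products.

\section{Preliminaries}

All manifolds are connected and without boundary.

\subsection{LCP structures}
Let $M$ be a compact LCP manifold and $\Gamma:=\pi_1(M)$. By \cite[Theorem 1.5]{kou},
$$(\tilde M,h)=\R^q\times(N,g_N).$$
The group $\Gamma$ preserves the two factors, and $\gamma^*h=\rho(\gamma)^2h$ for a non-trivial character $\rho:\Gamma\to\R_{>0}$. In particular, $\Gamma$ acts on $\R^q$ by similarities of ratio $\rho$.

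By \cite[Proposition 3.6]{Fla}, the conformal class contains an \emph{adapted} metric, that is, one whose lift is $e^{-2\varphi}h$ for a smooth function $\varphi$ on $N$. This function satisfies $\varphi\circ\gamma=\varphi+\ln\rho(\gamma)$, so it is unbounded.

\subsection{Similarity actions and twisted cohomology}\label{twisted}
Let $X$ be a compact manifold with fundamental group $\pi$. A \emph{similarity action} is a homomorphism $\sigma:\pi\to\Sim(\R^q)$, which we write
$$\sigma(\gamma)v=\rho(\gamma)O(\gamma)v+b(\gamma),\qquad \rho(\gamma)>0,\quad O(\gamma)\in\mathrm{O}(q).$$
For $s\ge0$, let $E_s$ be the flat bundle defined by the representation $\rho^s\Lambda^sO$. Forms with values in $E_s$ are $\Lambda^s\R^q$-valued forms $\beta$ on $\tilde X$ such that $\gamma^*\beta=\rho(\gamma)^s\Lambda^sO(\gamma)\beta$.

A \emph{Lee function} and a \emph{developing function} for $\sigma$ are smooth maps $\varphi:\tilde X\to\R$ and $z:\tilde X\to\R^q$ satisfying
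$$\varphi\circ\gamma=\varphi+\ln\rho(\gamma),\qquad z\circ\gamma=\sigma(\gamma)\circ z.$$
They exist by a partition of unity argument, and are unique up to adding sections of $E_0$ and $E_1$ respectively. The classes
\begin{equation}\label{kappa}
\kappa_s(\sigma):=[\,d\varphi\wedge(dz)^s\,]\in H^{s+1}(X,E_s)
\end{equation}
therefore depend only on $\sigma$. Here $(dz)^s$ is the exterior power taken both in the forms and in their values. We will use the following facts.
\begin{itemize}
\item We have $\kappa_{s+1}=\kappa_s\cup[dz]$. Hence $\kappa_s\ne0$ implies $\kappa_r\ne0$ for $r\le s$.
\item The classes are natural under continuous maps. By transfer, a non-zero class remains non-zero on finite covers.
\item Up to sign, $\kappa_1$ is the image of the cup product of the group cocycles $\ln\rho$ and $b$ under the injective map $H^2(\pi,E_1)\to H^2(X,E_1)$. Its vanishing thus depends only on $\pi$ and $\sigma$.
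\end{itemize}

Set $\theta:=d\varphi$, which is a closed form on $X$. Multiplication by $e^{-s\varphi}$ identifies the de Rham complex of $E_s$ with the complex of forms with values in the flat \emph{orthogonal} bundle defined by $\Lambda^sO$, endowed with the differential $d+s\theta\wedge$.

\subsection{Holonomy of the de Rham factors}\label{cases}
Let $g$ be a metric on $X$, and let
$$(\tilde X,\tilde g)=X_0\times X_1\times\dots\times X_l$$
be the de Rham decomposition, where $X_0$ is Euclidean, possibly a point. Each factor $X_j$ either has holonomy $\SO(k)$ with $k=\dim X_j\ge3$, or belongs to one of the following classes:
\begin{enumerate}
\item[(i)] $X_j$ has non-negative Ricci curvature;
\item[(ii)] $X_j$ is irreducible, K\"ahler and not Ricci-flat;
\item[(iii)] $X_j$ has holonomy $\Sp(m)\Sp(1)$ with $m\ge2$;
\item[(iv)] $X_j=G/K$ is a symmetric space of non-compact type, and $G=\Isom^0(X_j)$ has Kazhdan's property (T).
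\end{enumerate}
Indeed, by the Berger--Simons theorem \cite[Chapter 10]{besse}, the only factors which are neither generic nor in (i)--(iii) are irreducible symmetric spaces of non-compact type. Their isometry groups have property (T), except for the real and complex hyperbolic spaces \cite[Sections 1.6 and 3.3]{BHV}. These exceptions have generic holonomy or are K\"ahler.

A subgroup of finite index in $\pi$ preserves each factor. We may also require that it preserves the complex structure in case (ii), which is unique up to sign, that it preserves the fundamental $4$-form in case (iii), and that it acts on $X_j$ through $G$ in case (iv). When $\pi$ itself has these properties, we say that $X$ is \emph{split}.

\section{Harmonic forms and de Rham factors}

In the first two subsections, $(X,g)$ is compact and split, $\theta$ is a harmonic $1$-form, and $W$ is a flat orthogonal vector bundle. For $t\in\R$ we consider the operator $D:=d+t\theta\wedge$ on $W$-valued forms. It defines an elliptic complex, so every cohomology class has a unique \emph{$D$-harmonic} representative, annihilated by $D$ and $D^*$.

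\subsection{Splitting of harmonic forms}
Let $TX=\bigoplus T_i$ be the parallel decomposition given by the factors, and write $\theta=\sum\theta_i$ accordingly. Differential forms have a multidegree with respect to this decomposition. If $(e_\alpha)$ is a local orthonormal frame of $T_i$, set
\begin{equation}\label{Di}
D_i:=\sum_\alpha e^\alpha\wedge\big(\nabla_{e_\alpha}+t\theta(e_\alpha)\big),\qquad
D_i^*=-\sum_\alpha e_\alpha\lrcorner\big(\nabla_{e_\alpha}-t\theta(e_\alpha)\big).
\end{equation}
Then $D=\sum D_i$. We write $d_i$ for $D_i$ when $t=0$.

\begin{lem}\label{split}
Each $\theta_i$ is harmonic, and its lift to $\tilde X$ is the pull-back of a form on $X_i$. A form $a$ is $D$-harmonic if and only if $D_ia=D_i^*a=0$ for all $i$. In that case, all the multihomogeneous components of $a$ are $D$-harmonic.
\end{lem}

\begin{proof}
Assume first that $t=0$. For $i\ne j$, the operators $D_i$ and $D_i^*$ anticommute with $D_j$ and $D_j^*$, because they are odd operators coming from different factors of a Riemannian product. Hence
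$$DD^*+D^*D=\sum_i(D_iD_i^*+D_i^*D_i),$$
and integration gives the second assertion. The third follows because $D_i$ and $D_i^*$ are multihomogeneous.

Applied to $\theta$, this shows that every $\theta_i$ is harmonic. Being closed and a section of $T_i^*$, it is pulled back from $X_i$. Consequently $D_i$ and $D_i^*$ come from the factor $X_i$ for every value of $t$, and the same argument applies.
\end{proof}

\begin{lem}\label{extreme}
Let $t\ne0$, and let $a\ne0$ be a multihomogeneous $D$-harmonic form. If the degree of $a$ along $T_i$ is $0$ or $\dim X_i$, then $\theta_i=0$.
\end{lem}

\begin{proof}
In the first case we use $D_ia=0$, and in the second $D_i^*a=0$. By \eqref{Di}, these equations read
\begin{equation}\label{ode}
\nabla_Ya=\mp t\,\theta(Y)\,a\qquad\forall\, Y\in T_i.
\end{equation}
The vector field $\theta_i^\sharp$ is divergence-free, so
$$0=\int_X\theta_i^\sharp(|a|^2)=\mp2t\int_X|\theta_i|^2|a|^2.$$
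Thus $\theta_i$ vanishes wherever $a\neq0$. By \eqref{ode}, the lift of $a$ is nowhere zero on some slice $X_i\times\{x'\}$. Since $\theta_i$ is pulled back from $X_i$, it vanishes identically.
\end{proof}

\subsection{Factors with special holonomy}
We now assume that $\theta=\theta_j$ is tangent to a single factor.

\begin{lem}\label{kahler}
If $X_j$ is of type {\rm(ii)} and $t\ne0$, then $\theta\wedge a$ is $D$-exact for every $D$-closed form $a$.
\end{lem}

\begin{proof}
We complexify $W$ and use the type decomposition along $T_j$. Write $d_j=\partial+\bar\partial$ and $\theta=\alpha+\bar\alpha$, with $\alpha$ of type $(1,0)$. Let $\Lambda$ be the contraction with the K\"ahler form of $X_j$. The K\"ahler identities are local, so they hold for these operators:
$$\partial^*=i[\Lambda,\bar\partial],\quad \bar\partial^*=-i[\Lambda,\partial],\quad
(\alpha\wedge)^*=-i[\Lambda,\bar\alpha\wedge],\quad(\bar\alpha\wedge)^*=i[\Lambda,\alpha\wedge].$$
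The first two imply that $d_jd_j^*+d_j^*d_j$ preserves types. By Lemma \ref{split} it annihilates $\theta$, hence also $\alpha$. Thus $\partial\alpha=\bar\partial\alpha=0$.

Following \cite[Section 2]{Sim}, define
$$D':=\partial+t\bar\alpha\wedge,\qquad D'':=\bar\partial+t\alpha\wedge.$$
These operators have square zero and anticommute. Their sum is $D_j$, and
$$(D')^*=i[\Lambda,D''],\qquad (D'')^*=-i[\Lambda,D'].$$
As in the untwisted case, it follows that the Laplacian of $D_j$ is twice that of $D'$, and twice that of $D''$. By Lemma \ref{split}, every $D$-harmonic form is therefore annihilated by $D'$, $D''$ and their adjoints.

We may assume that $a$ is $D$-harmonic. Let $P$ and $Q$ be the operators which multiply a form of type $(p,p')$ along $T_j$ by $p$ and by $p'$ respectively. Then $[P,D'']=t\alpha\wedge$ and $[Q,D']=t\bar\alpha\wedge$, whence
$$t\,\theta\wedge a=-D''Pa-D'Qa.$$
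The right-hand side is orthogonal to all $D$-harmonic forms. As $\theta\wedge a$ is $D$-closed, it is $D$-exact.
\end{proof}

\begin{lem}\label{parallel}
If $X_j$ is of type {\rm(i)}, {\rm(iii)} or {\rm(iv)}, then $\theta$ is parallel.
\end{lem}

\begin{proof}
{\bf Case (i)} follows from the Bochner formula, since $\mathrm{Ric}(\theta^\sharp,\theta^\sharp)\ge0$.

\smallskip
{\bf Case (iii).} Let $\Omega=\omega_I^2+\omega_J^2+\omega_K^2$ be the fundamental $4$-form of $X_j$, which is parallel on $X$. The wedge product with a parallel form commutes with the Laplacian, so $\theta\wedge\Omega$ is harmonic. Since $\delta\theta=0$, we get
$$0=\delta(\theta\wedge\Omega)=\sum_\alpha\nabla_{e_\alpha}\theta\wedge(e_\alpha\lrcorner\,\Omega).$$
In other words, the symmetric tensor $S:=\nabla\theta$, which is supported on $T_j$, annihilates $\Omega$ when it acts as a derivation.

Put $S_I(v):=S(v,v)+S(Iv,Iv)$. Let $v,w\in T_j$ be unit vectors spanning orthogonal quaternionic lines. Any unit vector $v$ belongs to such a pair, as $m\ge2$. We have
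$$\Omega(u,Iv,Jv,Kv)=6g(u,v),\qquad\Omega(u,Iv,w,Iw)=2g(u,v)\qquad\forall\,u\in T_j,$$
and similarly in the other slots. Evaluating $S\cdot\Omega=0$ on $(v,Iv,Jv,Kv)$ and on $(v,Iv,w,Iw)$ gives
$$S_I(v)+S_I(Jv)=0,\qquad S_I(v)+S_I(w)=0.$$
The second equation also holds with $Jv$ in place of $v$, so $S_I(v)=S_I(Jv)$. Thus $S_I=0$, and likewise $S_J=S_K=0$. Each of $I$, $J$, $K$ therefore changes the sign of $S$. Since $K=IJ$, we conclude that $S=0$.

\smallskip
{\bf Case (iv).} Write $\tilde X=G/K\times X'$. The group $G$ acts on the right on the compact manifold $Y:=\pi\backslash(G\times X')$, and preserves a smooth volume because it is unimodular. Let $R$ be the resulting unitary representation on $L^2(Y)$.

A primitive of $\theta$ on $G/K$ lifts to a function $\varphi$ on $G$, which $\pi$ changes by additive constants. For $s\in G$, the function $c(s)(x,x'):=\varphi(xs)-\varphi(x)$ thus descends to $Y$. The map $c:G\to L^2(Y)$ is continuous and satisfies $c(ss')=c(s)+R(s)c(s')$. By property (T) and Delorme's theorem \cite[Section 2.12]{BHV}, there exists $u\in L^2(Y)$ with $c(s)=R(s)u-u$ for all $s$. Hence $Au=A\varphi$ as distributions, for every $A\in\mathfrak g$.

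Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and $(A_\alpha)$ an orthonormal basis of $\mathfrak p$. The equation $\delta\theta=0$ means that $\sum A_\alpha^2\varphi=0$. Therefore
$$\int_Y\sum_\alpha(A_\alpha\varphi)^2=-\int_Yu\sum_\alpha A_\alpha^2\varphi=0,$$
and $\theta=0$.
\end{proof}

\subsection{The factor selected by a similarity action}

\begin{thm}\label{factor}
Let $(X,g)$ be a compact Riemannian manifold, and let $\sigma$ be a similarity action of $\pi_1(X)$ such that $\kappa_s(\sigma)\ne0$ for some $s\ge1$. Then the harmonic representative $\theta$ of $\ln\rho$ is tangent to a single de Rham factor $X_j$, and:
\begin{enumerate}
\item $\sigma$ has a Lee function $\varphi$ with $d\varphi=\theta$ and a developing function $z$, both pulled back from $X_j$;
\item $X_j$ has holonomy $\SO(k)$, where $k=\dim X_j\ge s+2$.
\end{enumerate}
\end{thm}

\begin{proof}
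Since $\kappa_1(\sigma)\ne0$, both $\theta$ and the class $[dz]\in H^1(X,E_1)$ are non-zero. Choose $\varphi$ with $d\varphi=\theta$. Then choose $z$ so that $a:=e^{-\varphi}dz$ is $D$-harmonic for $D=d+\theta\wedge$, as in Section \ref{twisted}. These forms remain harmonic on finite covers, and the classes \eqref{kappa} remain non-zero. We may thus assume that $X$ is split.

Write $a=\sum a_i$, where $a_i$ is the restriction of $a$ to $T_i$. By Lemma \ref{split}, every $a_i$ is $D$-harmonic. Choose $j$ with $a_j\ne0$. This form has degree $0$ along all the other factors, so Lemma \ref{extreme} gives $\theta_i=0$ for $i\ne j$. Hence $\theta=\theta_j\neq0$. The same lemma now shows that $a_i=0$ for $i\ne j$. Thus $d\varphi$ and $dz$ vanish on all the factors except $X_j$, which proves (1).

The form $d\varphi\wedge(dz)^s$ has degree $s+1$ along $T_j$ and degree $0$ along the other factors. Its harmonic projection for $d+s\theta\wedge$ is non-zero, and has the same multidegree by Lemma \ref{split}. So $\dim X_j\ge s+1$, and equality is excluded by Lemma \ref{extreme}.

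It remains to rule out the types (i)--(iv) of Section \ref{cases}. If $X_j$ is of type (ii), then $\theta\wedge a$ is $D$-exact by Lemma \ref{kahler}. This says that $\kappa_1(\sigma)=0$, a contradiction. In the other three cases, $\theta$ is parallel by Lemma \ref{parallel}. The anticommutator of $d$ and $\theta^\sharp\lrcorner$ is then the skew-adjoint operator $\nabla_{\theta^\sharp}$, so
$$DD^*+D^*D=dd^*+d^*d+|\theta|^2.$$
This operator is injective, which contradicts $a\ne0$.
\end{proof}

\section{Reducible Weyl holonomy}

\subsection{The cohomology class of an LCP structure}

\begin{prop}\label{nonzero}
Let $M$ be a compact LCP manifold, and let $\sigma$ be the action of $\pi_1(M)$ on the flat factor $\R^q$. Then $\kappa_q(\sigma)\ne0$.
\end{prop}

\begin{proof}
The projection $z:\R^q\times N\to\R^q$ is a developing function, and the function $\varphi\in C^\infty(N)$ given by an adapted metric is a Lee function. If $\kappa_q(\sigma)=0$, there is a $q$-form $\beta$ on $\tilde M$ such that
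$$d\beta=d\varphi\wedge dz_1\wedge\dots\wedge dz_q,\qquad\gamma^*\beta=\pm\rho(\gamma)^q\beta\quad\forall\,\gamma\in\pi_1(M).$$
The degree of $\beta$ equals the exponent of $\rho$, so the function $|\beta|_h$ is $\pi_1(M)$-invariant. It is therefore bounded by a constant $C$.

Let $c$ be a smooth path of length $\ell$ from $y_0$ to $y_1$ in $(N,g_N)$, and let $B_r\subset\R^q$ be a ball of radius $r$. Stokes' formula on $B_r\times c$ gives
$$|\varphi(y_1)-\varphi(y_0)|\,\vol(B_r)\le2C\,\vol(B_r)+C\ell\,\vol(\partial B_r).$$
Dividing by $\vol(B_r)$ and letting $r\to\infty$, we obtain $|\varphi(y_1)-\varphi(y_0)|\le2C$ for all $y_0,y_1\in N$. This is impossible, as $\varphi$ is unbounded.
\end{proof}

\subsection{Metrics on manifolds related to an LCP manifold}
We consider compact manifolds $X$ related to the LCP manifold $M$ in one of two ways:
\begin{enumerate}
\item[(A)] there is a homomorphism from $\pi_1(X)$ onto a finite index subgroup of $\pi_1(M)$ which admits a section, for instance an isomorphism;
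\item[(B)] there is a map $f:X\to M$ which is either a homotopy equivalence, or a map of non-zero degree between oriented manifolds of the same dimension.
\end{enumerate}
In both cases, $\pi_1(X)$ acts on the flat factor $\R^q$ through $\pi_1(M)$. We denote this action by $\sigma_X$.

\begin{thm}\label{main}
Let $M$ be a compact LCP manifold with flat factor $\R^q$. Let $X$ satisfy {\rm(A)} or {\rm(B)}, and let $g$ be any Riemannian metric on $X$. Then there is a unique de Rham factor $X_j$ of $(\tilde X,\tilde g)$ to which the harmonic representative of the Lee class is tangent. Moreover:
\begin{enumerate}
\item $X_j$ has holonomy $\SO(k)$, where $k=\dim X_j\ge3$. In case {\rm(B)}, $k\ge q+2$.
\item There is a $\sigma_X$-equivariant smooth map $z:X_j\to\R^q$.
\item The action $\sigma_X$ factors through a continuous homomorphism $G_j\to\Sim(\R^q)$, where $G_j$ is the closure of the image of $\pi_1(X)$ in $\Isom(X_j)$.
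\end{enumerate}
\end{thm}

\begin{proof}
In case (B), $f^*$ is injective on cohomology with coefficients in any flat real vector bundle. For maps of non-zero degree, this follows from Poincar\'e duality. Proposition \ref{nonzero} thus gives $\kappa_q(\sigma_X)\ne0$.

In case (A), let $\Gamma'\subset\pi_1(M)$ be the image of $\pi_1(X)$. By Proposition \ref{nonzero} and Section \ref{twisted}, the class of $\ln\rho\cup b$ is non-zero in $H^2(\Gamma',E_1)$. The section makes $H^2(\Gamma',E_1)\to H^2(\pi_1(X),E_1)$ injective, so $\kappa_1(\sigma_X)\ne0$.

Theorem \ref{factor} now yields the factor $X_j$, together with (1) and (2). This factor is preserved by the whole of $\pi_1(X)$, because $\theta$ is.

For (3), note first that $\sigma_X$ preserves no proper affine subspace of $\R^q$. Otherwise, a partition of unity would give a developing function with values in that subspace. The class $\kappa_q$ would then vanish, on $X$ in case (B), and on $\tilde M/\Gamma'$ in case (A). Hence there are points $x_0,\dots,x_q\in X_j$ whose images under $z$ form an affine frame.

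Suppose that $\gamma_n\in\pi_1(X)$ converge to $u$ in $\Isom(X_j)$. Then $\sigma_X(\gamma_n)z(x_i)=z(\gamma_nx_i)$ converges for each $i$, and $\rho(\gamma_n)$ converges to $e^{\varphi(ux_0)-\varphi(x_0)}>0$. So $\sigma_X(\gamma_n)$ converges to a similarity $\bar\sigma(u)$ satisfying $z\circ u=\bar\sigma(u)\circ z$. This relation determines $\bar\sigma(u)$, and shows that $\bar\sigma$ is a continuous homomorphism.
\end{proof}

\begin{cor}\label{nok}
The fundamental group of a compact LCP manifold is not commensurable with the fundamental group of a compact K\"ahler manifold, or of a compact manifold with irreducible special holonomy. No manifold of these two kinds maps with non-zero degree to an LCP manifold.
\end{cor}

\begin{proof}
Such manifolds have no de Rham factor with holonomy $\SO(k)$, $k\ge3$, and the same is true of their finite covers.
\end{proof}

\subsection{Examples}

\begin{ex}\label{field}
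We recall a standard family of LCP manifolds (cf. \cite{OT,Fla}). Let $K$ be a number field with $r_1\ge1$ real places and $r_2\le1$ complex places, such that $r:=r_1+r_2-1\ge1$. For each archimedean place $v$, let $K_v$ be the corresponding field $\R$ or $\C$, and let $d_v$ be its real dimension. Set
$$H:=\Big\{(t_v)\ \Big|\ \sum_vd_vt_v=0\Big\}\simeq\R^r.$$
Let $\mathcal U$ be a finite index subgroup of the totally positive units of $K$. By Dirichlet's theorem, $u\mapsto(\ln|v(u)|)_v$ embeds $\mathcal U$ as a lattice in $H$. The group $\mathcal O_K\rtimes\mathcal U$ thus acts freely, properly and cocompactly on $\prod_vK_v\times H$, and preserves the metric
$$g_K:=\sum_ve^{-2t_v}|dz_v|^2+\sum_vdt_v^2.$$
We denote the quotient by $M_K$.

For each $v$, the metric $e^{2t_v}g_K$ splits off the Euclidean factor $K_v$, and the group acts on it by homotheties of ratio $|v(u)|$. This metric is not flat, since the fundamental group of a compact flat similarity manifold which is not Riemannian is virtually abelian \cite{Fried}. So $M_K$ is LCP. The same argument applied to $e^{2t_v}(g_K+g')$ shows that for every compact Riemannian manifold $(M',g')$, the conformal class of $g_K+g'$ on $M_K\times M'$ carries an LCP structure.

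The dimension of $M_K$ is $2r_1-1$ if $r_2=0$, and $2r_1+2$ if $r_2=1$. Every dimension $n\ge3$ therefore occurs. For $r_2=1$ one obtains the Oeljeklaus--Toma manifolds with one complex place, among them Inoue surfaces. The dimensions $3$ and $4$ show that the bound $k\ge q+2$ is attained for $q=1$ and $q=2$.
\end{ex}

\begin{prop}\label{ot}
Let $n=\dim M_K$. Every Riemannian metric on $M_K$, or on a compact manifold $X$ related to $M_K$ as in {\rm(B)}, has restricted holonomy $\SO(n)$.
\end{prop}

\begin{proof}
Each place $v$ defines a similarity action $\sigma_v$ on $K_v$, with Lee function $t_v$ and developing function $z_v$. Any $r$ of the forms $dt_v$ are linearly independent. Their wedge product with all the forms $(dz_v)^{d_v}$ is an invariant volume form, which defines a non-zero class $\nu\in H^n(M_K,\R)$. In particular $\kappa_1(\sigma_v)\ne0$ for all $v$, and these classes remain non-zero on $X$.

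By Theorem \ref{factor}, for each $v$ the harmonic representative $\theta_v$ of $f^*[dt_v]$ and a developing function of $\sigma_v$ come from one factor $X_{j(v)}$, which has generic holonomy. The forms $\theta_v$ satisfy $\sum d_v\theta_v=0$, and no other linear relation up to scale. Restricting this relation to one of the factors $X_{j(v)}$ shows that $j(v)$ does not depend on $v$. The non-zero class $f^*\nu$ is then represented by an $n$-form pulled back from this factor, which must have dimension $n$.
\end{proof}

The next example shows that the factor $X_j$ of Theorem \ref{main} need not split off in any finite cover, even when $g$ lies in the conformal class of the LCP structure.

\begin{ex}\label{irr}
Let $K=\mathbb Q(\sqrt2,\sqrt3)$ and $F=\mathbb Q(\sqrt2)$. Let $v_1,v_1'$ and $v_2,v_2'$ be the pairs of real embeddings of $K$ above the two embeddings of $F$. The totally positive units of $K$ with norm $1$ over $F$ form a group $\mathcal U$ of rank $2$. The map $u\mapsto(\ln v_1(u),\ln v_2(u))$ embeds it as a lattice in $\R^2$.

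Let $\Sol$ denote $\R^3$ with the metric $e^{-2t}dx^2+e^{2t}dy^2+dt^2$. An element $(a,u)$ of $\Gamma:=\mathcal O_K\rtimes\mathcal U$ acts on the $i$-th factor of $\Sol\times\Sol$ by
$$(x,y,t)\mapsto\big(v_i(u)x+v_i(a),\ v_i'(u)y+v_i'(a),\ t+\ln v_i(u)\big).$$
This action is isometric, free, proper and cocompact. Multiplying the product metric by $e^{2t_1}$ splits off the line $x_1$. As in Example \ref{field}, the quotient is LCP, with a reducible metric in its conformal class. Since $v_1$ and $v_2$ are injective, $\Gamma$ acts faithfully on each factor. No finite index subgroup of $\Gamma$ is therefore a product of groups acting separately on the two factors.
\end{ex}

\begin{rem}
The obstruction of Corollary \ref{nok} is not visible in ordinary cohomology. For a real quadratic field $K$, the LCP manifold $M_K\times S^1$ has the real cohomology ring of the K\"ahler surface $T^2\times S^2$.
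\end{rem}

\section{The classification}

Let $\nabla$ be a closed non-exact Weyl connection with special holonomy on a compact manifold $M$ of dimension $n\ge3$. The metric $h$ admits strict homotheties, so it cannot be Einstein with non-zero scalar curvature. By Kourganoff's theorem and the Berger--Simons theorem, there are three possibilities: $\nabla$ is an LCP structure, $h$ is Ricci-flat (possibly flat), or $\Hol_0(\nabla)=\U(n/2)$. Our answer to Problem \ref{problem} covers the first two.

\begin{thm}\label{cl}
Let $\nabla$ be a closed non-exact Weyl connection with special holonomy on a compact manifold $M$ of dimension $n\ge3$, and assume that $\Hol_0(\nabla)\ne\U(n/2)$. Let $(X,g)$ be a compact Riemannian manifold with $\pi_1(X)\simeq\pi_1(M)$.
\begin{enumerate}
\item The metric $g$ is not K\"ahler, and does not have irreducible special holonomy.
\item If $\nabla$ is an LCP structure, then $\Hol_0(g)=\SO(k)\times H$, where $k\ge3$, the group $\SO(k)$ acts in the standard way on a de Rham factor, and $H$ is a Riemannian restricted holonomy group.
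\item Conversely, every group $\SO(k)\times H$ as in {\rm(2)} is the restricted holonomy group of a metric in the conformal class of a compact LCP manifold.
\end{enumerate}
\end{thm}

\begin{proof}
If $\nabla$ is an LCP structure, (1) and (2) follow from Theorem \ref{main}.

Assume that $h$ is Ricci-flat. Then $\nabla$ is a closed non-exact Einstein--Weyl structure. By \cite{Tod,Gau}, the universal cover of its Gauduchon metric is the product of $\R$ with a compact manifold (see also \cite[Section 3]{BFM}). So $\pi_1(X)$ is virtually $\Z$, and $X$ has a finite cover $X'$ which is split and has $b_1(X')=1$. By parity, $X'$ is not K\"ahler. If $g$ had irreducible special holonomy, its only factor would thus be of type (i), (iii) or (iv). Lemma \ref{parallel} would then give a non-zero parallel $1$-form, contradicting irreducibility. This proves (1).

For (3), recall that every Riemannian restricted holonomy group $H$ occurs on a compact manifold $(M',g')$. One takes a product of a flat torus, compact symmetric spaces, and compact manifolds realizing the groups of Berger's list \cite{Joy}. Choose $K$ as in Example \ref{field} with $\dim M_K=k$. By Proposition \ref{ot}, the metric $g_K+g'$ on $M_K\times M'$ has restricted holonomy $\SO(k)\times H$. By Example \ref{field}, its conformal class carries an LCP structure.
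\end{proof}

\end{document}
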